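# Sharp bounds for sparse pseudospectral shattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah, Srivastava and Zeng showed that adding Gaussian noise to about $n\log^6 n$ random entries of a matrix $M$ of polynomial norm makes its eigenvector condition number and its inverse eigenvalue gap quasi-polynomial. We prove a sharp form of their theorem. With $d$ noisy entries per row on average, it suffices that $d\ge(1+\varepsilon)\log n$, whatever the norm of $M$. Both quantities are then at most $n^{O(1)}(1+\|M\|)^{(1+o(1))\log n/\log d+O(1)}$. The threshold and the leading constant in the exponent are optimal. Placing the noise on an expander, we obtain shattering with only $O(n)$ real entries, with polynomial bounds when the perturbation has constant relative size. We also prove lower bounds for all sparse perturbations chosen independently of the input.

## 1. Introduction

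For $A\in\mathbb C^{n\times n}$, $n\ge2$, with eigenvalues $\lambda_1,\dots,\lambda_n$, put
$$\kappa_V(A)=\inf_{A=V\Lambda V^{-1}}\|V\|\|V^{-1}\|,\qquad \eta(A)=\min_{i\ne j}|\lambda_i-\lambda_j|,\qquad \mathcal K(A)=\max\{\kappa_V(A),1/\eta(A)\}.$$
Here $\Lambda$ is diagonal, and $\kappa_V(A)=\infty$ if $A$ is not diagonalizable. Norms are Euclidean or spectral, and logarithms are natural. *Pseudospectral shattering* is the fact that a small random perturbation of any matrix makes $\mathcal K$ moderate.

### 1.1 Known results

Dense complex Gaussian noise gives polynomial bounds on $\mathcal K$ [2, 3]. So does dense real noise with bounded density, added to a real matrix [4, 7].

The *Bernoulli–Gaussian matrix* $N$ with parameter $d$ has independent entries. Each is a standard complex Gaussian with probability $d/n$ and is zero otherwise. To my knowledge, the best previous result for sparse noise is the following.

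**Theorem (Shah–Srivastava–Zeng [12, Theorem 1.1]).** *Suppose $[\log n\,\log(2\|M\|+n)]^3\le d\le\sqrt n$, and let $K=\lceil 3\log n/(2\log d)\rceil$. Then $\mathcal K(M+N)\le(2\|M\|+n)^{15K}$ with probability $1-O(n^{-K})$.*

Two recent papers treat related problems without sparsity. Chenakkod, Dereziński, Dong and Rudelson [5] bound the least singular value using a dense perturbation generated from $O(n\log n)$ random bits. Colbrook [6] computes a shattering perturbation deterministically. His perturbation depends on the input and has no sparsity guarantee.

### 1.2 New results

The first theorem concerns the model of [12].

**Theorem 1.** *Fix $\varepsilon\in(0,1)$. There are $C,c,n_0>0$, depending only on $\varepsilon$, with the following properties. Let $n\ge n_0$, let $(1+\varepsilon)\log n\le d\le n$, and let $N$ be Bernoulli–Gaussian with parameter $d$.*

*(a) For every $M\in\mathbb C^{n\times n}$ and $1\le t\le e^n$, with probability at least $1-5/t-Ce^{-cd}$,*
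$$\mathcal K(M+N)\le t^2n^C(1+\|M\|)^{\frac{\log n}{\log(cd)}+C}.$$
*If $d\ge20\log n$, the same holds with real Gaussians in place of complex ones.*

*(b) For every $\mu\ge1$ there are matrices $M_1,M_2$ of norm $\mu$ such that, with probability at least $1-C/d$,*
$$\min\{\kappa_V(M_1+N),\ 1/\eta(M_2+N)\}\ge n^{-5}\mu^{\frac{\log n}{\log(9d)}-2}.$$

This improves [12] in three ways.

- **The density is optimal and independent of $M$.** If $d\le(1-\varepsilon)\log n$, the number of zero rows of $N$ is binomial with mean at least $n^{\varepsilon-o(1)}$. Hence $\eta(N)=0$ with high probability.
- **The dimension no longer appears in the base of the large power.** For example, if $d=2\log n$ and $\|M\|\le(\log n)^{O(1)}$, then $\mathcal K$ is polynomial in $n$. The bound of [12] is superpolynomial whenever $d=n^{o(1)}$, even for $M=0$.
- **The exponent is sharp.** Suppose $d=n^{o(1)}$ and $\log\|M\|/\log d\to\infty$. Then the worst-case values of $\log\kappa_V$ and of $\log(1/\eta)$ are both $(1+o(1))\log n\,\log\|M\|/\log d$.

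Taking $t=n^K$ recovers the failure probability of [12] in its range.

A different pattern of nonzero entries removes the need for $n\log n$ of them.

**Theorem 2.** *Let $d$ be an integer with $10^4\le d\le n$. There is a set $E\subset[n]^2$, with at most $d$ positions in each row and column, with the following property. Let $F$ have independent entries uniform on $[-1/d,1/d]$ in the positions of $E$ and zeros elsewhere, so that $\|F\|\le1$. For every complex $M$ with $\|M\|\le1$, every $0<\delta\le1$ and $1\le t\le e^n$, with probability at least $1-5/t$,*
$$\mathcal K(M+\delta F)\le t^2n^C(1/\delta)^{\frac{2\log n}{\log(d/5000)}+C}.$$
*Here $C$ is an absolute constant.*

Thus $O(n)$ real entries give $\mathcal K\le n^{O(\log(2/\delta))}$ with high probability. This is polynomial for fixed $\delta$.

The dependence on $\delta$ cannot be avoided by another choice of distribution.

**Theorem 3.** *Let $d\ge1$ and $0<\delta\le1/4$.*

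*(a) Let $F$ be any random $n\times n$ matrix and let $g\ge1$ be an integer. There is a deterministic $M$ with $\|M\|=1$ such that the following holds outside an event of probability at most $2(d+1)^g/n$. If $F$ has at most $dn$ nonzero entries and $\|F\|\le\delta$, then*
$$\kappa_V(M+F)\ge\frac{(2\delta)^{-g}}{4\sqrt n}.$$

*(b) Let $E\subset[n]^2$ have at most $d$ positions in each row and column, where $d$ is an integer. There is an $M$ with $\|M\|=1$ such that every $F$ supported on $E$ with $\|F\|\le\delta$ satisfies*
$$\kappa_V(M+F)\ge\frac1{4\sqrt n}\Big(\frac1{2\delta}\Big)^{\frac{2\log n}{\log(d+1)}-7}.$$

By (a), an input-independent perturbation of norm at most $1/n$ needs $n^{1+\Omega(1)}$ entries to guarantee polynomial $\kappa_V$. By (b), the leading constant $2$ in Theorem 2 is optimal for fixed patterns as $d\to\infty$.

I have not optimized the constants $C$. When $d=n^{\Omega(1)}$, both Theorem 1 and [12] give polynomial bounds, and I do not claim a smaller degree. For random patterns with $1\ll d<\log n$, these results place the best leading constant between $1$ and $2$. Discrete noise is not covered.

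### 1.3 Method

Section 2 shows that one noisy entry $(i,j)$ controls both the gap and the condition number of an eigenvalue, provided its right and left eigenvectors are not too small at $j$ and $i$. This replaces the pseudospectral bootstrap of [7, 12]. The use of Koebe's theorem for a rank-one pencil is due to Colbrook [6, Lemma 2.1]. We prove a version that does not assume simple spectrum.

The main new ingredient, in Section 3, is that all eigenvectors have many coordinates that are not too small. This is a statement of the "no-gaps" type [11], for sparse noise and an arbitrary shift. The multiscale net arguments of [12, 13] lose a power of $n$ at each scale. We assign to each set of coordinates a description length adapted to $M$, and select a single scale by a variational principle. Powers of $n$ are then lost only a bounded number of times. The nets are built by random rounding, as in [1, 8].

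### 1.4 Setting

A *pattern* $E\subset[n]^2$ is viewed as a bipartite graph between rows and columns. For a set $S$ of rows, or of columns, $\Gamma(S)$ denotes its neighbourhood. We call $E$ a *$(D,\beta)$-expander* if every such $S$ satisfies
$$|\Gamma(S)|\ge\min\{D|S|,(1-\beta)n\}.$$

A random matrix $N$ is *admissible noise on $E$* if:

- it vanishes off $E$;
- the real and imaginary parts of its entries are jointly independent;
- the real parts of the entries on $E$ have densities bounded by $1$.

Set $\nu=2$ if the imaginary parts on $E$ also have densities bounded by $1$, and $\nu=1$ otherwise. Then
$$\Pr(|N_{ij}-a|\le r)\le(2r)^\nu\qquad((i,j)\in E,\ a\in\mathbb C).\tag{1}$$

A left eigenvector satisfies $w^TA=\lambda w^T$. For a simple eigenvalue $\lambda$ with unit right and left eigenvectors $v,w$, let $P_\lambda=vw^T/(w^Tv)$, and let $\eta_\lambda$ be the distance from $\lambda$ to the other eigenvalues. Note that $\|P_\lambda\|=1/|w^Tv|\ge1$. If the spectrum is simple, taking $V$ with unit columns and using Frobenius norms gives
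$$\kappa_V(A)\le n\max_\lambda\|P_\lambda\|.\tag{2}$$

## 2. One noisy entry controls one eigenvalue

Koebe's theorem says that if $\varphi$ is holomorphic and injective on the disc $|s-s_0|<r$, then its image contains the open disc of radius $r|\varphi'(s_0)|/4$ about $\varphi(s_0)$.

**Lemma 4.** *Fix $B\in\mathbb C^{n\times n}$ and $i,j\in[n]$, and let $A(s)=B+se_ie_j^T$. There is a set $\Sigma\subset\mathbb C$ with $|\Sigma|\le4n$ and the following property. Suppose $\operatorname{dist}(s_0,\Sigma)\ge r>0$. Let $\lambda$ be an eigenvalue of $A(s_0)$ with unit right and left eigenvectors $v,w$ such that $v_jw_i\neq0$. Then $\lambda$ is simple and*
$$\eta_\lambda\ge\tfrac r4\,\|P_\lambda\|\,|v_j||w_i|.$$

*Proof.* Write $\det(z-A(s))=p(z)-sq(z)$, where $\deg p=n>\deg q$. If $q\equiv0$, let $Z$ be the zero set of $p$. Otherwise $f=p/q$ is a nonconstant rational function with $f(\infty)=\infty$, and we let $Z$ be the zero set of the nonzero polynomial $p'q-pq'$.

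In both cases $|Z|\le2n$. The set $Z$ contains the common zeros of $p$ and $q$, and every multiple eigenvalue of every $A(s)$. When $q\not\equiv0$, it also contains every critical point of $f$ at which $f$ is finite.

Call $\lambda$ *active at $s$* if $A(s)$ has right and left eigenvectors for $\lambda$ with $v_jw_i\ne0$. A given $\lambda$ is active for at most one $s$. Indeed, if $w$ is such a left eigenvector at $s$ and $v'$ is such a right eigenvector at $s'$, then
$$0=w^T(A(s')-A(s))v'=(s'-s)w_iv'_j .$$
Let $\Sigma$ consist of the parameters at which some point of $Z$ is active, together with the finite values of $f$ on $Z$ when $q\not\equiv0$.

Take $s_0$ and $\lambda$ as in the statement. Since $s_0\notin\Sigma$, we have $\lambda\notin Z$. Hence $\lambda$ is simple, $q(\lambda)\ne0$, and $f(\lambda)=s_0$.

The disc $U=\{|s-s_0|<r\}$ contains no critical value of $f$. So $f$ has a holomorphic inverse branch $\varphi:U\to\mathbb C$ with $\varphi(s_0)=\lambda$. This branch is injective, its image avoids $Z$, and $\varphi(s)$ is an eigenvalue of $A(s)$. The derivative formula for a simple eigenvalue gives
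$$|\varphi'(s_0)|=\frac{|w_iv_j|}{|w^Tv|}=\|P_\lambda\||v_j||w_i|.$$

Suppose $\lambda'=\varphi(s')$ is an eigenvalue of $A(s_0)$. Since $\lambda'\notin Z$, we have $q(\lambda')\neq0$, and so $s'=f(\lambda')=s_0$. Thus $\varphi(U)$ contains no eigenvalue of $A(s_0)$ other than $\lambda$. Koebe's theorem completes the proof. ∎

**Proposition 5.** *Let $A=M+N$, with $M$ fixed and $N$ admissible noise on any pattern $E$, and let $t\ge1$. With probability at least $1-1/t$, both of the following hold.*

*(i) Every eigenvalue having eigenvectors with $v_jw_i\ne0$ for some $(i,j)\in E$ is simple.*

*(ii) If $\sigma>0$ and every eigenvalue has unit eigenvectors with $\max_{(i,j)\in E}|v_j||w_i|\ge\sigma$, then*
$$\mathcal K(A)\le64n^4t\max\{1,\|A\|\}/\sigma .$$

*Proof.* Let $r=1/(8n^3t)$. For $(i,j)\in E$, apply Lemma 4 with $B=A-N_{ij}e_ie_j^T$ and $s_0=N_{ij}$. The set $\Sigma$ is independent of $N_{ij}$. The density bound on $\operatorname{Re}N_{ij}$ gives $\Pr(\operatorname{dist}(N_{ij},\Sigma)<r)\le8nr$.

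With probability at least $1-1/t$, the lemma therefore applies at every position of $E$. This proves (i). Under the hypothesis of (ii), it also gives $\|P_\lambda\|/\eta_\lambda\le32n^3t/\sigma$ for every $\lambda$. Now use $\|P_\lambda\|\ge1$, $\eta_\lambda\le2\|A\|$, and (2). ∎

## 3. Eigenvectors are spread out

Throughout this section we assume the following.

- $0<\beta\le1/10$, $n\ge2/\beta$, and $D$ is an integer with $200\le D\le n/2$.
- $E$ is a $(D,\beta)$-expander with all degrees at most $\Delta$.
- $A=M+N$, with $M$ fixed and $N$ admissible noise on $E$.
- $b\ge1$, $R\ge\|M\|+b\Delta$, and $1\le t\le e^n$.

Let $\mathcal B$ be the event $\max_{i,j}|N_{ij}|\le b$. On $\mathcal B$, the Schur test gives $\|A\|\le R$. Define
$$\gamma=2+\frac{256+\log R}{\log(D/100)},\qquad G=4nRe^\gamma,\qquad\theta=G^{-19/\beta},\qquad\tau=\frac{\theta}{n^{\gamma+1/2}(8nt)^{1/4}} .$$
Put $\ell=\log n/\log(D/100)$. Since $n^\gamma\le n^{372}R^\ell$ and $e^\gamma\le e^{372}R^2$, there is an absolute constant $C$ such that
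$$1/\tau\le t^{1/4}(nR)^{C/\beta}R^{\ell}.\tag{3}$$

**Proposition 6.** *Outside an event of probability at most $2/t$, if $\mathcal B$ holds, then every unit right eigenvector of $A$ has more than $(\nu/2-2\beta)n$ coordinates of modulus greater than $\tau$.*

The hypotheses are invariant under transposition, so the same statement holds for left eigenvectors.

### 3.1 A description length for sets of columns

Call a set $S$ of columns *small* if $1\le|S|\le(1-\beta)n/D$. For such $S$, Hall's theorem, applied to $D$ copies of each column, gives disjoint sets $T_j\subset\Gamma(\{j\})$ of size $D$ for $j\in S$. Fix such a choice. Write $T=\bigcup_{j\in S}T_j$ and $m=|T|=D|S|$.

Define deterministic weights $p_j=p_j(S)$ by $p_j=1$ for $j\in S$, and
$$p_j=\frac13\sum_{i\in T}\Big(\frac{|M_{ij}|^2}{R^2}+\frac{\mathbf 1_{(i,j)\in E}}{\Delta}+\mathbf 1_{i=j}\Big)\qquad(j\notin S).$$
They measure how much column $j$ can affect the rows in $T$. They satisfy
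$$0\le p_j\le1,\qquad\sum_jp_j\le2m,\qquad p_j\ge\tfrac13\ \text{ for }j\in T.\tag{4}$$
Write $y_T$ for the restriction of a vector $y$ to $T$. Since $b^2\le R^2/\Delta$, on $\mathcal B$ we have
$$\|((A-z)e_j)_T\|^2\le9R^2p_j\qquad(j\notin S,\ |z|\le R).\tag{5}$$

**Lemma 7.** *There is a deterministic function $h:2^{[n]}\to[0,\infty)$ such that:*

*(h1) $\sum_Se^{-h(S)}\le1/t$;*

*(h2) $h(\emptyset)\le\log(2t)$, and $|h(S)-h(S')|\le\log(4n)$ whenever $|S\triangle S'|=1$;*

*(h3) for every small $S$ and every $S'$,*
$$h(S')\le h(S)+3D|S|+\sum_{j\in S'}\log\frac1{p_j(S)} .$$

*Proof.* Define a nonnegative matrix indexed by the subsets of $[n]$:
$$\mathsf K(S,S')=\frac{\mathbf 1_{|S\triangle S'|=1}}{4n}+\frac{\mathbf 1_{S\text{ small}}}4\cdot\frac{\prod_{j\in S'}p_j(S)}{\prod_{j=1}^n(1+p_j(S))}.$$
Its row sums are at most $1/2$. Hence $\omega(S)=\frac12\sum_{r\ge0}\mathsf K^r(\emptyset,S)$ has total mass at most $1$. It is everywhere positive, $\omega(\emptyset)\ge1/2$, and $\omega(S')\ge\omega(S)\mathsf K(S,S')$.

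Take $h=\log(t/\omega)$. Properties (h1) and (h2) follow at once. For (h3), use $4\prod_j(1+p_j)\le4e^{2m}\le e^{3m}$. ∎

For $x\ne0$ define
$$\Phi(x)=\max_{S\ne\emptyset}\ |S|^\gamma\Big(e^{-h(S)/4}\prod_{j\in S}|x_j|\Big)^{1/|S|}.$$
Call any maximizing set a *core* of $x$. The function $\Phi$ is positively homogeneous of degree one. Testing singletons gives
$$\Phi(x)\ge(8nt)^{-1/4}n^{-1/2}\|x\|.\tag{6}$$
If $x$ is scaled so that $\Phi(x)=L^\gamma$, then every nonempty $S'$ satisfies
$$\sum_{j\in S'}\log|x_j|\le\frac{h(S')}4+\gamma|S'|\log\frac L{|S'|},\tag{7}$$
with equality when $S'$ is a core.

### 3.2 No eigenvector has a small core

**Lemma 8.** *Let $S$ be small. The probability that $\mathcal B$ holds and some eigenvector of $A$ has core $S$ is at most $e^{-h(S)}$.*

*Proof.* Write
$$k=|S|,\qquad m=Dk,\qquad h=h(S),\qquad L=m/32,\qquad V=h+8m+\gamma L .$$
Suppose that $\mathcal B$ holds, $Ax=zx$, and $S$ is a core of $x$. Then $|z|\le R$. Scale $x$ so that $\Phi(x)=L^\gamma$. Equality in (7) reads
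$$\prod_{j\in S}|x_j|=e^{h/4}(D/32)^{\gamma k}.\tag{8}$$

*Step 1: the weighted coordinates are few or small.* Put $u_j=p_j^{1/4}|x_j|$. We claim that
$$\sum_j\log(1+u_j)\le V.\tag{9}$$
Let $H=(h+3m)/4$. By (7) and (h3), every set $S'$ of size $l\ge1$ satisfies
$$\sum_{j\in S'}\log u_j\le H+\gamma l\log(L/l).$$
(This is trivial if some $u_j$ with $j\in S'$ vanishes.) Taking $S'=\{j:u_j>1\}$ gives $\sum_j\log_+u_j\le H+\gamma L/e$.

Let $l_0=\lceil H\rceil$, so that $L\le l_0\le h/4+m$. For $l>l_0$, the same inequality shows that the $l$-th largest $u_j$ is at most $e(L/l)^\gamma\le e(L/l)^2$. These values sum to at most $eL^2/l_0\le m$. Therefore
$$\sum_j\log(1+u_j)\le l_0\log2+H+\gamma L/e+m\le V.$$

*Step 2: rounding.* Keep $A,z,x$ fixed, and construct a vector $y$ of Gaussian integers as follows.

- For $j\in S$, round the real and imaginary parts of $x_j$ away from zero.
- For $j\notin S$, round the real and imaginary parts of $\sqrt{p_j}\,x_j$ to adjacent integers, independently at random and without bias.

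Set $\tilde x_j=y_j/\sqrt{p_j}$ when $p_j>0$. When $p_j=0$ we have $y_j=0$, and we set $\tilde x_j=0$. By (5), these last coordinates do not affect the rows in $T$.

Unbiased rounding of a real number $a$ has mean absolute value $|a|$ and variance at most $\min\{1/4,|a|\}$. So for $j\notin S$,
$$\mathbb E|y_j|\le\sqrt2\,p_j^{1/4}u_j,\qquad\operatorname{Var}y_j\le\min\{\tfrac12,\sqrt2u_j\}\le2\log(1+u_j).$$

Define
$$\operatorname{cost}(y)=\sum_{j:\,y_j\ne0}\log\frac{|y_j|^4}{p_j},$$
a sum of nonnegative terms. A term with $j\notin S$ is at most $4\log(1+p_j^{-1/4}|y_j|)$. By Jensen's inequality, its mean is at most $4\log(1+\sqrt2u_j)\le4\sqrt2\log(1+u_j)$. A term with $j\in S$ is at most $4\log(u_j+\sqrt2)\le4\log(1+u_j)+2$. Thus (9) gives
$$\mathbb E\operatorname{cost}(y)\le4\sqrt2\,V+2k\le6V.$$
By independence, (5) and (9),
$$\mathbb E\Big\|\sum_{j\notin S}(\tilde x_j-x_j)((A-z)e_j)_T\Big\|^2\le9R^2\sum_{j\notin S}\operatorname{Var}y_j\le18R^2V.$$

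By Markov's inequality, some outcome of the rounding meets both bounds within a factor $3$. For that outcome, using (8),
$$\operatorname{cost}(y)\le18V,\qquad\prod_{j\in S}|y_j|\ge e^{h/4}(D/32)^{\gamma k}.\tag{10}$$
Since $V\ge1600k$, the same outcome satisfies
$$\|((A-z)\tilde x)_T\|\le R\sqrt{54V}+2R\sqrt{2k}\le8R\sqrt V .$$

By (4) and (10), $\|\tilde x_T\|^2\le3me^{9V}\le e^{10V}$. Fix an $Re^{-5V}$-net of the disc $|z|\le R$ with at most $9e^{10V}$ points. Some point $z'$ of this net satisfies
$$\|((A-z')\tilde x)_T\|\le9R\sqrt V.\tag{11}$$

*Step 3: counting.* The sum of $|a|^{-4}$ over nonzero Gaussian integers $a$ is at most $\sum_{r\ge1}8r^{-3}<10$. Summing over Gaussian integer vectors supported on $\{j:p_j>0\}$ gives
$$\sum_ye^{-\operatorname{cost}(y)}\le\prod_j(1+10p_j)\le e^{20m}.$$
The pairs $(y,z')$ with $y$ satisfying (10) therefore form a deterministic family of size at most
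$$e^{18V+20m}\cdot9e^{10V}\le e^{31V}.$$

*Step 4: the probability for one pair.* Fix such a pair. Condition on all the noise except the $m$ variables $\operatorname{Re}N_{ij}$ with $j\in S$ and $i\in T_j$. Each row of $T$ contains exactly one of them.

For $i\in T_j$, the real part of $(\bar y_j/|y_j|)\,((A-z')\tilde x)_i$ equals a constant plus $|y_j|\operatorname{Re}N_{ij}$. These $m$ real variables are independent, so their joint density is at most $\prod_{j\in S}|y_j|^{-D}$. If (11) holds, they lie in a ball in $\mathbb R^m$ of radius $9R\sqrt V$. That ball has volume at most
$$(162\pi e\,R^2V/m)^{m/2}\le R^me^{4m}e^{V/2}\le R^me^V.$$

Combining this with (10) and Step 3, the probability in the lemma is at most
$$e^{32V}R^me^{-Dh/4}(32/D)^{\gamma m}=e^{(32-D/4)h}\Big[e^{256}R\,(32e/D)^\gamma\Big]^m\le e^{-h}.$$
The last inequality uses $D\ge200$, $32e<100$, and the definition of $\gamma$. ∎

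### 3.3 A large core forces many large coordinates

Put $\alpha=\nu/2-2\beta$.

**Lemma 9.** *The following event has probability at most $1/t$: $\mathcal B$ holds, and $A$ has an eigenvector $x$ with $\Phi(x)=n^\gamma$, with a core that is not small, and with at most $\alpha n$ coordinates of modulus greater than $\theta$.*

*Proof.* Let $x$ be such a vector, with eigenvalue $z$ and core $S$. Then $|S|>(1-\beta)n/D>1$. We use (7) with $L=n$.

For $j\in S$, subtract (7) for $S\setminus\{j\}$ from the equality for $S$. The derivative of $l\log(n/l)$ is at least $-1$ on $(0,n]$, so (h2) gives
$$|x_j|\ge(4n)^{-1/4}e^{-\gamma}\ge1/G\qquad(j\in S).$$
Next apply (7) to $S'=\{j:|x_j|>1\}$. Since $h(S')\le\log(2t)+n\log(4n)$ and $t\le e^n$,
$$\prod_j(1+|x_j|)\le2^n(2t)^{1/4}(4n)^{n/4}e^{\gamma n}\le G^n.$$

Let $\mathcal L$ be the lattice of Gaussian integers scaled by $\theta$. Replace the coordinates of $x$ of modulus at most $\theta$ by zero, and round the others to a nearest point of $\mathcal L$. The resulting vector $\tilde x\in\mathcal L^n$ satisfies $\|x-\tilde x\|\le\theta\sqrt n$ and has three properties:

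1. it has at most $\alpha n$ nonzero coordinates;
2. $\prod_j(1+|\tilde x_j|)\le G^{2n}$, and hence $\|\tilde x\|\le G^{2n}$;
3. the set $J=\{j:|\tilde x_j|\ge1/(2G)\}$ has more than $(1-\beta)n/D$ elements.

We count the vectors with these properties. We have
$$\sum_{a\in\mathcal L}(1+|a|)^{-3}\le1+\sum_{r\ge1}8r(1+\theta r)^{-3}\le9\theta^{-2}.$$
Each such vector has $\prod_j(1+|\tilde x_j|)^{-3}\ge G^{-6n}$. Summing over supports, their number is at most
$$2^n(9\theta^{-2})^{\alpha n}G^{6n}\le G^{7n}\theta^{-2\alpha n}.$$

Take a $\theta G^{-2n}$-net of the disc $|z|\le R$ with at most $(3RG^{2n}/\theta)^2\le G^{5n}\theta^{-2}$ points. Some point $z'$ of this net satisfies
$$\|(A-z')\tilde x\|\le2R\theta\sqrt n+\theta\le G\theta .$$

Now fix $\tilde x$ and $z'$. By expansion, $|\Gamma(J)|\ge(1-\beta)n$. By (1), for each row $i\in\Gamma(J)$,
$$\Pr\big(|((A-z')\tilde x)_i|\le G\theta\big)\le(4G^2\theta)^\nu\le(G^3\theta)^\nu\le1.$$
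The rows are independent. Also $\nu(1-\beta)-2\alpha\ge2\beta$ and $\beta n\ge2$. A union bound gives total probability at most
$$G^{18n}\,\theta^{\nu(1-\beta)n-2\alpha n-2}\le G^{18n}\theta^{\beta n}=G^{-n}\le1/t.\qquad∎$$

*Proof of Proposition 6.* Discard the events of Lemma 8 for all small $S$, and the event of Lemma 9. By (h1), their total probability is at most $2/t$. If $\mathcal B$ holds, every unit eigenvector $x$ then has more than $\alpha n$ coordinates of modulus greater than $\theta n^{-\gamma}\Phi(x)$. By (6), this threshold is at least $\tau$. ∎

## 4. The upper bounds

### 4.1 Proof of Theorem 2

Marcus, Spielman and Srivastava [9] proved that for every $n$ and $d\ge3$, some sum $W$ of $d$ permutation matrices of order $n$ has second singular value at most $2\sqrt{d-1}$. Let $E$ be the support of $W$.

For a nonempty set $S$ of columns, Cauchy–Schwarz gives Tanner's bound
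$$d^2|S|^2\le|\Gamma(S)|\,\|W\mathbf 1_S\|^2\le|\Gamma(S)|\big(d^2|S|^2/n+4d|S|\big).$$
So either $|\Gamma(S)|\ge0.9n$ or $|\Gamma(S)|\ge d|S|/40$. The same holds for rows. Hence $E$ is a $(D,1/10)$-expander with $D=\lfloor d/40\rfloor\ge d/50\ge200$.

Consider $A=(d/\delta)M+dF$. The noise $dF$ is admissible with $\nu=1$. Take $b=1$, $\Delta=d$ and $R=2d/\delta$, so that $\mathcal B$ always holds. With probability at least $1-5/t$, the conclusion of Proposition 5 holds, and that of Proposition 6 holds for both right and left eigenvectors.

On this event, let $v,w$ be unit right and left eigenvectors for any eigenvalue. The sets $J=\{j:|v_j|>\tau\}$ and $I=\{i:|w_i|>\tau\}$ each have more than $0.3n$ elements. Since $|\Gamma(J)|\ge0.9n$, some $(i,j)\in E$ lies in $I\times J$. Proposition 5(ii) with $\sigma=\tau^2$, together with (3), gives
$$\mathcal K(A)\le t^{3/2}(nR)^CR^{2\ell},\qquad\ell\le\frac{\log n}{\log(d/5000)} .$$
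For $d\ge10^4$ we have $(2d)^\ell\le n^{15}$. Finally, $\mathcal K(M+\delta F)\le(d/\delta)\mathcal K(A)$ and $d\le n$. ∎

### 4.2 The random pattern

**Lemma 10.** *For $\varepsilon\in(0,1)$ there is $c_1\in(0,1)$ with the following property. For every $\beta\in(0,1/10]$ there are $c_2\in(0,1/2]$ and $C,c>0$ such that the following holds for large $n$ and $(1+\varepsilon)\log n\le d\le n$. Include each position in $E$ independently with probability $\rho=d/n$. Then, with probability at least $1-Ce^{-cd}$, all degrees lie in $[c_1d,8d]$ and $E$ is a $(\lfloor c_2d\rfloor,\beta)$-expander.*

*Proof.* Define $a$ by $1-3a=1/(1+\varepsilon)$, so that $n\le e^{(1-3a)d}$. Put
$$c_1=\frac{a^2}{\log(1/a)},\qquad\zeta=\tfrac12\min\{\beta,1-e^{-a}\},\qquad c_2=\min\Big\{c_1,\frac\zeta{\log(2/\beta)}\Big\},\qquad D=\lfloor c_2d\rfloor .$$
By Chernoff's bound, some degree exceeds $8d$ with probability at most $2ne^{-8d}$. For a set $S$ of $k$ rows or columns, $X=|\Gamma(S)|$ is binomial with mean $n(1-(1-\rho)^k)\ge n(1-e^{-\rho k})$.

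First suppose that $k=1$ or $\rho k\le a$. Then $\mathbb EX\ge(1-a)dk$, so
$$\Pr(X\le c_1dk)\le a^{-c_1dk}\,\mathbb Ea^X\le e^{a^2dk-(1-a)^2dk}=e^{-(1-2a)dk}.$$
The union bound over these sets is at most $2\sum_{k\ge1}e^{-adk}$. This gives the minimum degree and the expansion of these sets.

Next suppose that $\rho k>a$ and $k\le\lceil n/D\rceil$. There are $e^{o(n)}$ such sets, because $D\to\infty$. By Hoeffding's inequality, with probability at least $1-e^{-\zeta^2n}$ all of them satisfy $X\ge n(1-e^{-\rho k}-\zeta)$. If $\rho k\ge\log(2/\beta)$, this is at least $(1-\beta)n$. Otherwise it is at least $\zeta n\ge Dk$.

Larger sets expand by monotonicity. ∎

### 4.3 Proof of Theorem 1(a)

Let $E$ be the pattern of $N$. Conditionally on $E$, the noise is admissible with $\nu=2$. Take $c_1$ from Lemma 10 and set
$$\beta=\tfrac12e^{-7/c_1},\qquad D=\lfloor c_2d\rfloor,\qquad\Delta=8d,\qquad b=\sqrt{3d},\qquad R=\|M\|+d^2 .$$
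For large $n$ these satisfy the numerical assumptions of Section 3. The resulting $\tau$ does not depend on $E$. Moreover $\Pr(\mathcal B^c)\le n^2e^{-3d}\le e^{-d}$.

With probability at least $1-5/t-Ce^{-cd}$, the event $\mathcal B$ holds together with the conclusions of Lemma 10, Proposition 5, and Proposition 6 on both sides. As in Section 4.1, every eigenvalue then has a position of $E$ with $v_jw_i\neq0$, so the spectrum is simple. That argument would give $\sigma=\tau^2$. We now use the randomness of $E$ to obtain $\sigma=\tau/\sqrt n$.

For a row $i$ define
$$u^{(i)}(z)=\operatorname{adj}(z-A)e_i,\qquad Z_i(z)=\{j:|u^{(i)}_j(z)|^2-\tau^2\|u^{(i)}(z)\|^2\le0\}.$$
The entries of $u^{(i)}$ are cofactors obtained by deleting row $i$. Hence the family $\mathcal Z_i=\{Z_i(z):z\in\mathbb C\}$ is independent of row $i$ of $N$.

Any $r\ge2$ real polynomials of degree at most $s$ in two variables have at most $(25rs)^2$ sign patterns [10, Theorem 6.2.1]. The set $Z_i(z)$ is determined by the signs of $n$ polynomials of degree at most $2n$ in $(\operatorname{Re}z,\operatorname{Im}z)$. Therefore $|\mathcal Z_i|\le2500n^4$.

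Given its size, $\Gamma(\{i\})$ is a uniformly random subset of $[n]$. So for a fixed set $Z$ with $|Z|\le2\beta n$,
$$\Pr\big(\Gamma(\{i\})\subset Z,\ |\Gamma(\{i\})|\ge c_1d\big)\le(2\beta)^{c_1d}=e^{-7d}.\tag{12}$$
Outside an event of probability at most $2500n^5e^{-7d}\le2500e^{-2d}$, the event in (12) therefore occurs for no $i$ and no $Z\in\mathcal Z_i$ with $|Z|\le2\beta n$. We discard this exceptional event too.

Let $\lambda$ be an eigenvalue with unit eigenvectors $v,w$, and choose $i$ with $|w_i|\ge n^{-1/2}$. Since $\lambda$ is simple, $\operatorname{adj}(\lambda-A)$ is a nonzero multiple of $vw^T$. Hence $u^{(i)}(\lambda)$ is a nonzero multiple of $v$, and
$$Z_i(\lambda)=\{j:|v_j|\le\tau\}.$$
By Proposition 6 this set has fewer than $2\beta n$ elements. Row $i$ has degree at least $c_1d$, so some $j\in\Gamma(\{i\})$ has $|v_j|>\tau$.

Proposition 5(ii) now applies with $\sigma=\tau/\sqrt n$. With (3), it gives
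$$\mathcal K(A)\le t^{5/4}(nR)^CR^\ell .$$
We have $R\le d^2(1+\|M\|)$. For a suitable $c>0$ and large $n$, we also have $D/100\ge cd\ge\sqrt d$. Thus $\ell\le\log n/\log(cd)$ and $d^{2\ell}\le n^4$. This proves the claim for complex Gaussians.

For real Gaussians and $d\ge20\log n$, take $\nu=1$ and $\beta=1/10$. Now $\Pr(\mathcal B^c)\le2n^2e^{-3d/2}\le2e^{-d}$, and Proposition 6 gives $|Z_i(\lambda)|<0.7n$. In place of (12), use $\Pr(\Gamma(\{i\})\subset Z)\le e^{-0.3d}$ for $|Z|\le0.7n$. The union bound is then $2500n^5e^{-0.3d}\le2500e^{-d/20}$. The rest of the proof is unchanged. ∎

## 5. The lower bounds

The obstruction is that a sparse directed graph has few short cycles through a typical vertex.

Given a pattern $E$, let $E^+$ be its union with the diagonal. Given a permutation $\pi$ of $[n]$, form a digraph with an arc $j\to j'$ whenever $(\pi(j'),j)\in E^+$. Let $\Pi$ be the permutation matrix with $\Pi e_j=e_{\pi(j)}$.

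**Lemma 11.** *Suppose this digraph has no closed walk through $j_0$ of length between $1$ and $g$. Let $M=\Pi(I-e_{j_0}e_{j_0}^T)$, so that $\|M\|=1$. If $F$ is supported on $E$ and $\|F\|\le\delta\le1/4$, then*
$$\kappa_V(M+F)\ge\frac{(2\delta)^{-g}}{4\sqrt n}.$$

*Proof.* Write $e=e_{j_0}$ and $Q=I-ee^T$. For $|z|\le\delta$ put $H=\Pi^{-1}(F-z)$. Then $M+F-z=\Pi(Q+H)$ and $\|H\|\le2\delta\le1/2$.

Let $x=(I+QH)^{-1}e$. We have $e^Tx=1$, so $\|x\|\ge1$. Also $Q(Q+H)x=Qe=0$. The remaining coordinate of $(Q+H)x$ is
$$e^THx=\sum_{k\ge0}e^TH(-QH)^ke .$$
The $k$-th term is a sum over closed walks of length $k+1$ through $j_0$, so it vanishes when $k+1\le g$. Consequently
$$\sigma_{\min}(M+F-z)\le2(2\delta)^{g+1}\qquad\text{for all }|z|\le\delta .$$

If $M+F$ is not diagonalizable, there is nothing to prove. Otherwise the Bauer–Fike theorem shows that the disc $|z|\le\delta$ is covered by $n$ discs of radius $2(2\delta)^{g+1}\kappa_V(M+F)$. Comparing areas proves the lemma. ∎

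### Proof of Theorem 3(a)

Fix a pattern $E$ with $|E|\le dn$, and let $d_j$ be the degree of column $j$ in $E^+$. The average of the $d_j$ is at most $d+1$. Choose $\pi$ and $j_0$ independently and uniformly.

For $k\le n$, the expected number of cycles of length $k$ through $j_0$ is at most
$$\frac1n\sum_{j_1,\dots,j_k\text{ distinct}}\frac{d_{j_1}\cdots d_{j_k}}{n(n-1)\cdots(n-k+1)}\le\frac{(d+1)^k}n,$$
by Maclaurin's inequality. A shortest closed walk through $j_0$ is a cycle. So the hypothesis of Lemma 11 fails with probability at most $2(d+1)^g/n$.

Apply this to the support of $F$, with $(\pi,j_0)$ independent of $F$. By Fubini's theorem, there is a fixed $(\pi,j_0)$ for which the event that $F$ has at most $dn$ nonzero entries and the hypothesis fails has probability at most $2(d+1)^g/n$. Lemma 11 completes the proof. ∎

### Proof of Theorem 3(b)

Let $r=\lfloor\log n/\log(d+1)\rfloor-3$. If $r<0$, the claimed bound is less than $1$, so assume $r\ge0$. Take neighbourhoods in $E^+$, whose degrees are at most $d+1$.

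Since $2(d+1)^r(d+2)\le n$, we can choose a set $J$ of columns and then a set $I$ of rows, each of size $2(d+1)^r$, with no edge between them. Pick $j_0\in J$ and $i_0\in I$, and set $\pi(j_0)=i_0$, $J_0=\{j_0\}$, $I_0=\{i_0\}$. For $s=0,\dots,r-1$, extend the partial matching $\pi$ as follows.

- Match each unmatched row of $\Gamma(J_s)$ to a new column of $J$. These columns form $J_{s+1}$.
- Match each unmatched column of $\Gamma(I_s)$ to a new row of $I$. These rows form $I_{s+1}$.

There is enough room because $\sum_{s\le r}(d+1)^s\le2(d+1)^r$. The two procedures do not conflict, because $\Gamma(J)\cap I=\emptyset$ and $\Gamma(I)\cap J=\emptyset$. Extend $\pi$ arbitrarily to a permutation.

Every walk of length at most $r$ starting at $j_0$ ends in $J$. Every walk of length at most $r$ ending at $j_0$ starts in $\pi^{-1}(I)$. There is no arc from $J$ to $\pi^{-1}(I)$. So no closed walk through $j_0$ has length between $1$ and $2r+1$. Apply Lemma 11 with $g=2r+1\ge2\log n/\log(d+1)-7$. ∎

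### Proof of Theorem 1(b)

Let $g=\max\{0,\lfloor\log n/\log(9d)\rfloor-1\}$. It suffices to prove the lower bound $n^{-5}\mu^g$. We have $(4d^2)^g\le n^2$, and $(9d)^{g+1}\le n$ if $g\ge1$.

As in Section 4.3, with probability at least $1-Ce^{-cd}$ the matrix $N$ has at most $8dn$ nonzero entries and $\|N\|\le d^2$. We work on this event.

If $\mu<4d^2$, then $\mu^g\le n^2$. Any matrices of norm $\mu$ will do, since $\kappa_V\ge1$ and $\eta\le2(\mu+d^2)\le10n^2$. So assume $\mu\ge4d^2$, and put $F=N/\mu$ and $\delta=d^2/\mu\le1/4$.

*The condition number.* The case $g=0$ is trivial. Otherwise apply Theorem 3(a) with $8d$ in place of $d$, and let $M_1=\mu M$. Outside an event of probability at most $2(9d)^g/n\le1/d$,
$$\kappa_V(M_1+N)\ge\frac{(\mu/(2d^2))^g}{4\sqrt n}\ge n^{-5}\mu^g .$$

*The gap.* Let $Q=\operatorname{diag}(0,0,1,\dots,1)$ and $M_2=\mu Q$. Consider walks of positive length from $\{1,2\}$ to $\{1,2\}$ in the digraph of nonzero entries of $N$. A shortest such walk uses distinct arcs. So the probability that there is one of length at most $g$ is at most
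$$\sum_{k=1}^g4n^{k-1}(d/n)^k\le1/d.$$
Suppose there is none.

Since $Q$ is normal and $\|F\|\le\delta\le1/4$, continuity of eigenvalues shows that $Q+F$ has exactly two eigenvalues in $|z|\le\delta$, counted with multiplicity. Split $F$ into blocks according to $\{1,2\}$ and its complement. By the Schur complement formula, each of these two eigenvalues $\lambda$ is an eigenvalue of
$$F_{11}-\sum_{k\ge0}(1-\lambda)^{-k-1}F_{12}(-F_{22})^kF_{21}.$$
A term with $s$ factors from $F$ has norm at most $(2\delta)^s$, and it vanishes if $s\le g$. Hence $|\lambda|\le2(2\delta)^{g+1}$, and
$$\eta(M_2+N)\le4\mu(2\delta)^{g+1}=8d^2(2d^2/\mu)^g\le n^5\mu^{-g}.\qquad∎$$
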